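# Derived block spaces of Drinfel'd doubles via a reflection and a fixed-point set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lentner, Mierach, Schweigert and Sommerhäuser identified the derived block spaces of the Drinfel'd double of a finite group $G$ with the cohomology of $G$ with coefficients in the linearized representation variety. They deduced that new mapping class group representations appear in higher degree. We give a short proof of these results, including both R-matrices and the Yoneda module structures. A reflection of the surface replaces their algebraic comparison of the two R-matrices. One fixed-point lemma replaces their decomposition theory and case-by-case cohomology computations, and it works in every genus.

## 1. Results

Let $K$ be a field, $G$ a finite group, $D$ its Drinfel'd double over $K$, and $L=D^*$ the coadjoint module. For $g\ge1$, let $\Sigma_g$ be the closed oriented surface of genus $g$, and let $\Sigma_{g,1}$ be the surface with one boundary circle. Write $\Gamma_g,\Gamma_{g,1}$ for their mapping class groups, and put
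$$\Pi=\pi_1(\Sigma_{g,1}),\qquad \pi=\pi_1(\Sigma_g),\qquad \Omega=\operatorname{Hom}(\pi,G).$$
The base point of $\Pi$ lies on the boundary.

For a finite set $X$, we identify $K[X]$ with the functions $X\to K$. The group $G$ acts on homomorphisms into $G$ by conjugation. An automorphism $\psi$ of $\Pi$ or $\pi$ acts on functions of such homomorphisms by $(\psi\Phi)(f)=\Phi(f\circ\psi)$. We call this the *natural action*.

The double has a standard R-matrix $R$ and an alternative one $\tilde R$. Each gives Lyubashenko's action [Ly] of $\Gamma_{g,1}$ on $L^{\otimes g}$, recalled in §2. It induces the action on the *derived block spaces* of [I],
$$Z^m(\Sigma_g)=\operatorname{Ext}^m_D(K,L^{\otimes g}).$$
Their sum $Z^*(\Sigma_g)$ is a right module over $\operatorname{Ext}^*_D(K,K)$ under the Yoneda product.

**Theorem 1.** *For either R-matrix the following hold.*

*(a) There is an isomorphism $L^{\otimes g}\cong K[\operatorname{Hom}(\Pi,G)]$ of $G\times\Gamma_{g,1}$-modules. It carries the homogeneous component of degree $e\in G$ onto $K[\Omega]$. In particular, the two R-matrices give isomorphic representations.*

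*(b) We have $\operatorname{Ext}^*_D(K,K)\cong H^*(G,K)$ as graded algebras, and*
$$Z^*(\Sigma_g)\cong H^*(G,K[\Omega])$$
*as graded modules over this algebra and as representations of $\Gamma_g$.*

For $q=2,3$, let $V_q=\operatorname{Hom}(\pi,\mathbb F_q)\cong\mathbb F_q^{2g}$, and let $\mathbb P_q$ be its set of lines. Let $E$ be the set of conjugacy classes of surjections $\pi\to S_3$; it is empty for $g=1$. Let $O\subset K[V_3]$ be the space of odd functions. Write $Z^*=Z^*(\Sigma_g)$.

**Theorem 2.** *Let $G=S_3$. The following are $\Gamma_g$-equivariant isomorphisms of graded $H^*(S_3,K)$-modules. In each tensor product, $\Gamma_g$ acts on the first factor and the cohomology ring on the second. The last two summands lie in degree zero.*

*(a) If $\operatorname{char}K=2$, then $H^*(S_3,K)=K[x]$ with $\deg x=1$, and*
$$Z^*\cong \big((K\oplus K[\mathbb P_2])\otimes K[x]\big)\ \oplus\ K[\mathbb P_3]\ \oplus\ K[E].$$

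*(b) If $\operatorname{char}K=3$, let $H=K[x,y]/(x^2)$ with $\deg x=1$ and $\deg y=2$. Let $H^\pm$ be the eigenspaces of the automorphism $(x,y)\mapsto(-x,-y)$. Then $H^*(S_3,K)=H^+$, $H^*(S_3,\mathrm{sgn})=H^-$, and*
$$Z^*\cong \big((K\oplus K[\mathbb P_3])\otimes H^+\big)\ \oplus\ \big(O\otimes H^-\big)\ \oplus\ K[\mathbb P_2]\ \oplus\ K[E].$$
*Thus, for $m>0$,*
$$Z^m\cong\begin{cases}K\oplus K[\mathbb P_3]& m\equiv0,3\pmod 4,\\ O& m\equiv 1,2\pmod 4.\end{cases}$$

**Corollary 3.** *Let $G=S_3$ and $\operatorname{char}K=3$. Some mapping class acts as $+1$ on $Z^0$ and as $-1$ on the nonzero spaces $Z^m$ with $m\equiv1,2\pmod4$. Hence no composition factor of these spaces occurs in $Z^0$, or in the Yoneda submodule generated by $Z^0$.*

### Previous work

Theorem 1 and the case $g=1$ of Theorem 2 and Corollary 3 are the main results of [II]. Theorem 1 comprises the theorems and corollaries of §§4.10, 4.12 and 5.2 there. The genus-one results are in §§7.2–7.6, where $O$ is called $K_{\chi_2}[\mathbb P^1_3]$.

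Earlier, Fjelstad and Fuchs [FF] described the underived representations in terms of finite group data. Schweigert and Woike [SW, Example 3.13] gave a chain-level counterpart of Theorem 1(b): they describe their differential graded modular functor for $D$ by chains on groupoids of $G$-bundles. That route requires their homotopy coherent construction and its comparison with the action of [I].

### What is new

The proof differs from that of [II] in two main ways.

1. To pass from $\tilde R$ to $R$, [II, §§4.5, 4.7, 4.11, 4.12] introduces five auxiliary operators $\mathfrak A,\mathfrak B,\mathfrak C,\mathfrak G,\mathfrak U$ and verifies a series of commutation identities. We observe that one reflection preserves all the Lickorish curves, and so inverts all the generators at once. None of those identities is needed.

2. To compute cohomology, [II, §§6, 7, A.1] decomposes $\Omega$ by conjugacy classes of subgroups, refines this by Dirichlet characters, and treats each summand in each characteristic. Yoneda products are then handled separately. We restrict to the fixed points of a Sylow subgroup. This gives both characteristics, the module structure and all genera in one step.

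The case $g\ge2$ of Theorem 2 and Corollary 3 is not in [II] and is, to my knowledge, new.

The underlying principles are classical. Reversing orientation corresponds to reversing the braiding (see [Tu], and [W] in the nonsemisimple setting). Restriction to fixed points is the basic device of Smith theory. The comparison of generators in Step 1 of §3 is the one made in [II], carried out here on $D$ instead of $D^*$.

We take only the definition of the action from [Ly, I], and we use no result of [II].

## 2. The surface and the action

### The surface

Take a rectangle with $g$ round holes in a row. Glue a front copy to a back copy along all of the boundary except the bottom edge. The result is $\Sigma_{g,1}$, which we orient by the front sheet. The base point $*$ is the lower left corner.

```
+--------+-----------+-----------+--------+
|        | A1        | A2        | A3     |
|       (1)---C1----(2)---C2----(3)       |
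|                                         |
*-----------------------------------------+
          bottom edge (not glued)
```

Let $A_i$ be the double of the segment from hole $i$ to the top edge. Let $B_i$ be the rim of hole $i$. For $i<g$, let $C_i$ be the double of the segment from hole $i$ to hole $i+1$.

These are the Lickorish curves. The right-handed Dehn twists $t_i,r_i,n_i$ about $A_i,B_i,C_i$ generate $\Gamma_{g,1}$ by the Dehn–Lickorish theorem [FM, §4.4]. Hence so do $t_i$, $n_i$ and $s_i=(t_ir_it_i)^{-1}$.

Let $\sigma$ be the reflection exchanging the two sheets. It fixes $*$, reverses orientation, and preserves every $A_i$, $B_i$ and $C_i$. Conjugation by $\sigma$ therefore turns each of these right-handed twists into the left-handed twist about the same curve. Since the word defining $s_i$ is a palindrome,
$$\sigma\psi\sigma^{-1}=\psi^{-1}\qquad\text{for }\psi=t_i,\ s_i,\ n_i. \tag{1}$$

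### The fundamental group

The formulas of this subsection are standard. We derive them to fix conventions.

The vertical lines through the centres of the holes cut the perforated rectangle into simply connected *gaps* $0,\dots,g$. Gap $i$ meets the top edge, labelled $\tau$, and the rims of the adjacent holes, labelled $i$ and $i+1$. For two such labels $j,k$, define a loop $(j,k)_i$ as follows. It runs along the front bottom edge to gap $i$. Within that gap it passes to the back across $j$ and returns to the front across $k$. Then it goes home along the bottom edge. Clearly $(j,k)_i(k,l)_i=(j,l)_i$.

Put $\alpha_i=(\tau,i)_{i-1}$. Let $\beta_i$ be the front loop that goes up gap $i$, over hole $i$, and down gap $i-1$. Vertical cuts between the holes divide the surface into one-holed tori, so the $\alpha_i,\beta_i$ form a free basis of $\Pi$.

Moving the tail of $\alpha_i$ to the other side of hole $i$ gives $(\tau,i)_i=\beta_i\alpha_i\beta_i^{-1}$. So $C_i$ is represented by
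$$\mu_i=(i+1,i)_i=(i+1,\tau)_i(\tau,i)_i=\alpha_{i+1}^{-1}\beta_i\alpha_i\beta_i^{-1}.$$

A twist makes a loop turn right and run once around the twisting curve at each crossing. Among the basis loops, $A_i$ meets only $\beta_i$, and $B_i$ meets only $\alpha_i$, once each. The curve $C_i$ meets $\beta_i$ on its way up, $\beta_{i+1}$ on its way down, and the tail of $\alpha_{i+1}$ in both directions. Therefore
$$\begin{aligned}
t_i&:\ \beta_i\mapsto\beta_i\alpha_i,\\
r_i&:\ \alpha_i\mapsto\alpha_i\beta_i^{-1},\\
n_i&:\ \beta_i\mapsto\mu_i\beta_i,\quad \alpha_{i+1}\mapsto\mu_i\alpha_{i+1}\mu_i^{-1},\quad \beta_{i+1}\mapsto\beta_{i+1}\mu_i^{-1},\\
s_i&:\ \alpha_i\mapsto\alpha_i\beta_i\alpha_i^{-1},\quad \beta_i\mapsto\alpha_i^{-1}.
\end{aligned}\tag{2}$$
Unlisted generators are fixed, and the last line follows from the first two.

The boundary loop is
$$\partial=[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g],\qquad [a,b]=aba^{-1}b^{-1}.$$
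To check this, contract the top edge to a point. Let $d_i$ be the front path from $*$ through gap $i$ to that point, and put $c_i=\sigma(d_i)d_i^{-1}$. Then $c_0=1$ and $c_g=\partial$. The loop $c_{i-1}\alpha_i$ goes to rim $i$ on the back and returns on the front, both through gap $i-1$. So conjugation by it carries $\beta_i$ to $\sigma(\beta_i)$. Since $d_i=\beta_id_{i-1}$, we get $c_i=\sigma(\beta_i)c_{i-1}\beta_i^{-1}=c_{i-1}[\alpha_i,\beta_i]$, as required.

We regard $\Omega$ as the set of $f\in\operatorname{Hom}(\Pi,G)$ with $f(\partial)=e$.

### Lyubashenko's action

We use the conventions of [I, II]. The algebra $D$ has basis $\delta_ab$ for $a,b\in G$. The $\delta_a$ are orthogonal idempotents with sum $1$, and $b\delta_a=\delta_{bab^{-1}}b$. The coproduct and antipode are
$$\Delta b=b\otimes b,\qquad \Delta\delta_c=\sum_{yx=c}\delta_x\otimes\delta_y,\qquad S(\delta_ab)=b^{-1}\delta_{a^{-1}}.$$
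The integral $\rho$ sends $\delta_ab$ to $1$ if $b=e$, and to $0$ otherwise. The component of degree $c$ of a module $W$ is $\delta_cW$. The action on $L$ is $(z\varphi)(w)=\varphi(S(z_{(1)})wz_{(2)})$.

The R-matrices are $R=\sum_a a\otimes\delta_a$ and $\tilde R=R_{21}^{-1}$. Their ribbon elements and monodromy matrices are
$$v=\sum_m\delta_mm,\qquad Q=R_{21}R=\sum_{x,y}\delta_yx\otimes y\delta_x,$$
$$\tilde v=v^{-1}=\sum_m\delta_mm^{-1},\qquad \tilde Q=Q^{-1}=\sum_{x,y}x^{-1}\delta_y\otimes\delta_xy^{-1}.$$

For $R$, the generators $t_i,s_i,n_i$ act on $L^{\otimes g}=(D^{\otimes g})^*$ by the transposes of
$$\mathsf T(w)=wv,\qquad \mathsf F(w)=Q^1\rho\big(S(Q^2)w\big),\qquad \mathsf N(w\otimes w')=wv_{(1)}\otimes S(v_{(2)})w'$$
[I, §§2.4, 2.6]. Here $Q=Q^1\otimes Q^2$, with summation understood. The first two maps are applied in position $i$, and the third in positions $i,i+1$. For $\tilde R$ one uses $\tilde v$ and $\tilde Q$, giving $\tilde{\mathsf T},\tilde{\mathsf F},\tilde{\mathsf N}$.

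For a general Hopf algebra such operators define only a projective action. The proof below shows that here the action is linear.

## 3. Proof of Theorem 1

Use the basis
$$\langle a,b\rangle=\delta_ab^{-1}=b^{-1}\delta_{bab^{-1}}$$
of $D$. Identify $f\in\operatorname{Hom}(\Pi,G)$ with the basis tensor $\bigotimes_i\langle f(\alpha_i),f(\beta_i)\rangle$ of $D^{\otimes g}$. Then $L^{\otimes g}$ becomes the space of functions on $\operatorname{Hom}(\Pi,G)$.

Since $h^{-1}\langle a,b\rangle h=\langle h^{-1}ah,h^{-1}bh\rangle$, the group $G$ acts by conjugation. The product $\delta_{x^{-1}}\langle a,b\rangle\delta_y$ vanishes unless $x=a^{-1}$ and $y=bab^{-1}$. In that case it equals $\langle a,b\rangle$, and $yx=[a,b]^{-1}$. The coproduct multiplies degrees in reverse order, so the indicator function of $f$ has degree $f(\partial)^{-1}$. Thus
$$\delta_eL^{\otimes g}=K[\Omega]. \tag{3}$$

**Step 1: the R-matrix $\tilde R$.** We have
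$$(1\otimes S)\tilde Q=\sum_{x,y}x^{-1}\delta_y\otimes y\delta_{x^{-1}},\qquad
(1\otimes S)\Delta\tilde v=\sum_{x,y}\delta_xm^{-1}\otimes m\delta_{y^{-1}}\quad(m=yx).$$
When one of the three operators is applied to a basis element, exactly one term survives.

- For $\tilde{\mathsf T}$ it is $m=bab^{-1}$, giving $\tilde{\mathsf T}\langle a,b\rangle=\langle a,ba\rangle$.
- For $\tilde{\mathsf F}$ it is $x=a^{-1}$, $y=b$, giving $\tilde{\mathsf F}\langle a,b\rangle=a\delta_b=\langle aba^{-1},a^{-1}\rangle$.
- For $\tilde{\mathsf N}$ it is $x=bab^{-1}$, $y=a'^{-1}$, giving
$$\tilde{\mathsf N}\big(\langle a,b\rangle\otimes\langle a',b'\rangle\big)=\langle a,mb\rangle\otimes\langle ma'm^{-1},b'm^{-1}\rangle,\qquad m=a'^{-1}bab^{-1}.$$

By (2), these are the maps $f\mapsto f\circ\psi$ for $\psi=t_i,s_i,n_i$. So the action for $\tilde R$ is the natural action.

**Step 2: the R-matrix $R$.** Since $v=\tilde v^{-1}$, $\Delta$ is multiplicative and $S$ is antimultiplicative, we have $\mathsf T=\tilde{\mathsf T}^{-1}$ and $\mathsf N=\tilde{\mathsf N}^{-1}$. In $\mathsf F\langle a,b\rangle$ only the term $y=b^{-1}$, $x^{-1}=bab^{-1}$ survives. Hence $\mathsf F\langle a,b\rangle=\langle b^{-1},bab^{-1}\rangle$, and $\mathsf F=\tilde{\mathsf F}^{-1}$ as well.

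So each generator $\psi$ acts by the natural action of $\psi^{-1}$, which is $\sigma\psi\sigma^{-1}$ by (1). The natural action of $\sigma\in\operatorname{Aut}(\Pi)$ therefore intertwines the two representations. It commutes with $G$, and it preserves $K[\Omega]$ because $\sigma(\partial)=\partial^{-1}$. This proves (a).

**Step 3: cohomology.** The idempotent $\delta_e$ is central, so $D=\delta_eD\times(1-\delta_e)D$. The first factor is the group algebra $KG$, and the trivial module belongs to it. Hence
$$\operatorname{Ext}^*_D(K,W)=H^*(G,\delta_eW),$$
naturally in $W$ and compatibly with Yoneda products. Taking $W=K$ and $W=L^{\otimes g}$, and using (a), gives the isomorphisms of (b), equivariantly for $\Gamma_{g,1}$.

Finally, the kernel of $\Gamma_{g,1}\to\Gamma_g$ acts on $\pi$ by inner automorphisms. The space $H^*(G,K[\Omega])$ is the cohomology of the action groupoid of $G$ on $\Omega$. On this groupoid, conjugation by $\gamma\in\pi$ is naturally isomorphic to the identity, via $f\mapsto f(\gamma)$. So it acts trivially on cohomology, and the action descends to $\Gamma_g$. ∎

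## 4. Proof of Theorem 2

**Lemma 4.** *Let $\operatorname{char}K=p$. Suppose that a Sylow $p$-subgroup $P$ of $G$ has order $p$, and let $N$ be its normalizer. Let $X$ be a finite $G$-set, and let $X_0=X\setminus G X^P$. Then*
$$H^*(G,K[X])\cong\big(K[X^P]\otimes H^*(P,K)\big)^N\ \oplus\ K[X_0/G]$$
*as graded right $H^*(G,K)$-modules, with the last summand in degree zero. The isomorphism is equivariant for all permutations of $X$ that commute with $G$.*

*Proof.* For any $KG$-module $M$, restriction is an isomorphism
$$H^m(G,M)\xrightarrow{\ \sim\ }H^m(P,M)^N\qquad(m>0). \tag{4}$$
This is the usual transfer argument [Br, III.9–10]. Injectivity follows from $\operatorname{cor}\circ\operatorname{res}=[G:P]$. Distinct conjugates of $P$ intersect trivially, so the double coset formula gives $\operatorname{res}\operatorname{cor}z=[N:P]z$ for every $N$-invariant $z$ of positive degree. This gives surjectivity.

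The group $P$ acts freely on $X\setminus X^P$. So $K[X\setminus X^P]$ is a free $KP$-module and has no cohomology in positive degree. Thus restricting from $G$ to $P$ and from $X$ to $X^P$ gives a map
$$H^*(G,K[X])\longrightarrow H^*(P,K[X^P])^N=\big(K[X^P]\otimes H^*(P,K)\big)^N \tag{5}$$
that is bijective in positive degrees. Being a restriction map, it is $H^*(G,K)$-linear and has the stated equivariance.

Apply this separately to $X_0$ and $GX^P$. The first has no $P$-fixed points, so its cohomology is $K[X_0/G]$ in degree zero. For the second, it remains to show that (5) is bijective in degree zero, that is, that the surjection $X^P/N\to GX^P/G$ is injective.

Suppose $x,hx\in X^P$. Then $P$ and $h^{-1}Ph$ are Sylow subgroups of the stabilizer of $x$. So $h^{-1}Ph=kPk^{-1}$ for some $k$ fixing $x$. Now $hk\in N$ and $hkx=hx$. ∎

For $X=\Omega$, the fixed-point set is
$$\Omega^P=\operatorname{Hom}(\pi,C_G(P)).$$
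Let $G=S_3$. Sorting homomorphisms by the order $1,2,3,6$ of their image gives
$$\Omega/G=\{1\}\sqcup\mathbb P_2\sqcup\mathbb P_3\sqcup E. \tag{6}$$
We apply Lemma 4 to a point, which gives the ring $H^*(S_3,K)$, and to $\Omega$, which gives $Z^*$ by Theorem 1. We use the standard cohomology rings of cyclic groups [Ev, §3.2].

**Characteristic 2.** Here $P=C_G(P)=N$ has order $2$, and $H^*(P,K)=K[x]$. The group $N$ acts trivially on this ring and on $\Omega^P=V_2=\{0\}\sqcup\mathbb P_2$. Also $\Omega_0/G=\mathbb P_3\sqcup E$. Lemma 4 is now statement (a).

**Characteristic 3.** Here $P=C_G(P)=A_3$ and $N=S_3$. So $\Omega^P=V_3$ and $\Omega_0/G=\mathbb P_2\sqcup E$. We have $H^*(P,K)=H$, where $x$ generates $\operatorname{Hom}(P,\mathbb F_3)$ and $y$ is its Bockstein.

A transposition inverts $P$, so it negates $x$, $y$ and the vectors of $V_3$. Hence $H^*(S_3,K)=H^+$, and (4) gives $H^*(S_3,\mathrm{sgn})=H^-$; both sides of the latter vanish in degree zero. Moreover,
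$$(K[V_3]\otimes H)^N=\big(K[V_3]^{\rm even}\otimes H^+\big)\oplus\big(O\otimes H^-\big),\qquad K[V_3]^{\rm even}=K\oplus K[\mathbb P_3].$$
The space $H^+$ has basis $y^{2j},xy^{2j+1}$, in degrees $4j,4j+3$. The space $H^-$ has basis $xy^{2j},y^{2j+1}$, in degrees $4j+1,4j+2$. This proves (b). ∎

**Proof of Corollary 3 for $g=1$.** Here $E$ is empty. By (6), the element $-I\in\mathrm{SL}_2(\mathbb Z)=\Gamma_1$ acts trivially on $Z^0=K[\Omega/G]$. Mapping classes act on the coefficients and so commute with Yoneda products. Hence $-I$ acts trivially on the submodule generated by $Z^0$. On the four-dimensional space $O$ it acts as $-1$. ∎

This completes the proof of the main results of [II].

## 5. Corollary 3 in higher genus

This section is needed only for the extension to $g\ge2$. By the argument just given, it suffices to find a mapping class that acts trivially on $V_2$ and $E$, and as $-1$ on $V_3$. We use three classical facts, valid for $g\ge 2$.

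- The map $\Gamma_g\to \mathrm{Sp}_{2g}(\mathbb Z/6)=\mathrm{Sp}(V_2)\times\mathrm{Sp}(V_3)$ is onto ([FM, Chapter 6] and [NS, Theorem 1]).
- Every proper normal subgroup of $\mathrm{Sp}_{2g}(\mathbb F_3)$ lies in $\{\pm1\}$ [Ar, Chapter V].
- Some prime $\ell$ divides $3^{2g}-1$ but divides no $3^i-1$ with $1\le i<2g$ [Zs].

The prime $\ell$ is odd. It divides $|\mathrm{Sp}(V_3)|$ and does not divide $n=|\mathrm{GL}_{2g-2}(\mathbb F_3)|$. Choose $\phi\in\Gamma_g$ acting trivially on $V_2$ and with order $\ell$ on $V_3$. Represent it by an automorphism of $\pi$.

A surjection $\pi\to S_3=\mathbb F_3\rtimes\{\pm1\}$ consists of a nontrivial character $\epsilon:\pi\to\{\pm1\}$ and a cocycle with values in the twisted module $\mathbb F_3^\epsilon$. Cohomologous cocycles give conjugate homomorphisms.

We have $H^0(\pi,\mathbb F_3^\epsilon)=0$, and $H^2(\pi,\mathbb F_3^\epsilon)=0$ by Poincaré duality. The Euler characteristic then gives $\dim H^1(\pi,\mathbb F_3^\epsilon)=2g-2$. Since $\phi$ fixes every $\epsilon$, it acts linearly on each of these spaces. Therefore $\phi^n$ acts trivially on $E$, while it still has order $\ell$ on $V_3$.

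The kernel of the action of $\Gamma_g$ on $V_2\sqcup E$ thus maps onto a normal subgroup of $\mathrm{Sp}(V_3)$ containing an element of order $\ell$. That subgroup is all of $\mathrm{Sp}(V_3)$, so it contains $-1$. ∎

## References

[I] S. Lentner, S. N. Mierach, C. Schweigert, Y. Sommerhäuser, *Hochschild Cohomology, Modular Tensor Categories, and Mapping Class Groups I*, SpringerBriefs in Mathematical Physics, 2023; arXiv:2003.06527.

[II] S. Lentner, S. N. Mierach, C. Schweigert, Y. Sommerhäuser, *Hochschild Cohomology, Modular Tensor Categories, and Mapping Class Groups II. Examples*, arXiv:2608.11193.

[Ar] E. Artin, *Geometric Algebra*, Interscience, 1957.

[Br] K. S. Brown, *Cohomology of Groups*, Springer, 1982.

[Ev] L. Evens, *The Cohomology of Groups*, Oxford University Press, 1991.

[FF] J. Fjelstad, J. Fuchs, *Mapping class group representations from Drinfeld doubles of finite groups*, arXiv:1506.03263.

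[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[Ly] V. Lyubashenko, *Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity*, Comm. Math. Phys. 172 (1995), 467–516.

[NS] M. Newman, J. R. Smart, *Symplectic modulary groups*, Acta Arith. 9 (1964), 83–89.

[SW] C. Schweigert, L. Woike, *Homotopy coherent mapping class group actions and excision for Hochschild complexes of modular categories*, Adv. Math. 386 (2021); arXiv:2004.14343.

[Tu] V. Turaev, *Quantum Invariants of Knots and 3-Manifolds*, de Gruyter, 1994.

[W] L. Woike, *Reflection equivariance and the Heisenberg picture for spaces of conformal blocks*, arXiv:2507.22820.

[Zs] K. Zsigmondy, *Zur Theorie der Potenzreste*, Monatsh. Math. Phys. 3 (1892), 265–284.
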